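# Sharp Sobolev regularity for the widely singular equation of congested transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\operatorname{div}\big((|Du|-1)_+^{q-1}Du/|Du|\big)=f$. For $1<q<2$ and $f\in W^{1,q'}$, Ambrosio proved that the field $(|Du|-1)_+^{q/2}Du/|Du|$ has $1/(3-q)$ derivatives in $L^2$. We prove that it has a full derivative, under a weaker hypothesis on $f$. More generally, for all $q>1$, all dimensions and all $0\le s\le1$, we find the exact power of $(|Du|-1)_+$ that gives $W^{1,2}$ regularity for data in $W^{s,2/(1+s)}$. For $f=0$ we find the exact threshold in the plane, and we show that the flux need not have bounded variation when $q<3/2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, $1<q<\infty$ and $p=q/(q-1)$. For $\beta>0$ put $H_\beta(\xi)=(|\xi|-1)_+^\beta\,\xi/|\xi|$. Given $f\in L^1_{\rm loc}(\Omega)$, a *solution* is a function $u\in W^{1,q}_{\rm loc}(\Omega)$ that satisfies
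$$-\operatorname{div}H_{q-1}(Du)=f\tag{1}$$
in distributions. We write
$$t=(|Du|-1)_+,\qquad \nu=Du/|Du|,\qquad \sigma=t^{q-1}\nu .$$
The flux $\sigma$ is the optimal flow in Beckmann's problem with cost $|\sigma|+|\sigma|^p/p$. Every 1-Lipschitz function solves (1) with $f=0$. Regularity can therefore be expected only for fields that vanish outside the *active set* $\{t>0\}$.

### 1.1. Known results

For $q\ge2$ and $f\in W^{1,p}$, Brasco, Carlier and Santambrogio [5] proved that $H_{q/2}(Du)\in W^{1,2}_{\rm loc}$. For $1<q<2$, the main theorem of Ambrosio [1] (see also the survey [2]) states that, locally,
$$f\in W^{1,p}\Rightarrow H_{q/2}(Du)\in B^{\frac1{3-q}}_{2,\infty},\qquad
f\in B^\alpha_{p,\infty}\Rightarrow H_{q/2}(Du)\in B^{\min\{\frac{1+\alpha}2,\frac1{3-q}\}}_{2,\infty},\tag{2}$$
where $0<\alpha<1$. To my knowledge these are still the best exponents stated for this field. Later work concerns other quantities.

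* Ambrosio, Grimaldi and Passarelli di Napoli [3] prove $W^{1,2}$ regularity of a field that behaves like $t^{q/2}\nu$ for large $t$, but like $t^{q/2+p}\nu$ for small $t$. They assume $f\in L^{np/(n+p-2)}$ if $q\le2$, and $f\in B^{(q-2)/q}_{p,1}$ if $q>2$. They ask whether $\sigma\in W^{1,2}$ when $f\in L^2$, as Cianchi and Maz'ya [6] proved for the $q$-Laplacian.
* Iandoli, Sciunzi and Vuono [10] bound $\int t^{q-2-\alpha}|\Delta_\infty u|^2$ locally on the active set, for $\alpha<\min\{q-1,1\}$ and $f\in W^{1,1}\cap L^{n+\varepsilon}$. This controls the single entry $D^2u\,\nu\cdot\nu$ of the Hessian.
* Kim [11] determines, for $q>2$, the exact Besov conditions of order $(q-2)/q$ for the field of [3]. They include $f\in W^{(q-2)/q,p}$. He also finds the sharp power of $t$ for $L^2$ data, namely $q-\frac12$.

### 1.2. New results

We use the scale of spaces
$$X^0=L^2,\qquad X^s=W^{s,\frac2{1+s}}\quad(0<s<1),\qquad X^1=BV.$$

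**Theorem 1.** *Let $1<q<2$. Let $u$ be a solution with $f\in L^{p_0}_{\rm loc}$, where $p_0=\frac{np}{n+p-2}$ if $n\ge3$, and $p_0$ is any number greater than $2$ if $n=2$.*

*(a) If $f\in BV_{\rm loc}$, then $H_{q/2}(Du)\in W^{1,2}_{\rm loc}$ and $\sigma\in B^{2/p}_{p,\infty,\rm loc}$.*

*(b) If $f\in X^s_{\rm loc}$ with $0\le s<1$, then $H_{q/2}(Du)\in B^{\theta(s)}_{2,\infty,\rm loc}$ and $\sigma\in B^{2\theta(s)/p}_{p,\infty,\rm loc}$, where*
$$\theta(s)=\frac{q(1+s)}{2q-1+s}.$$

The integrability hypothesis holds whenever $f\in L^p_{\rm loc}$, so (a) applies to $f\in W^{1,p}_{\rm loc}$. If $f\in B^\alpha_{p,\infty,\rm loc}$, then (b) applies with every $s<\alpha$, and $\theta(\alpha)>\frac{1+\alpha}2$. Thus both implications in (2) are strictly improved, for every $q\in(1,2)$ and every $\alpha\in(0,1)$.

The next theorem is sharp and holds for every $q$. The meaning of $D^2u$ on the active set is given in Section 3.

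**Theorem 2.** *Let $1<q<\infty$ and $0\le s\le1$. Put*
$$\beta_s=\frac12+\frac{q-1}{1+s},\qquad \gamma_s=\frac{2(q-1)}{1+s},$$
*and let $d=1$ if $s<1$, $d=2$ if $s=1$.*

*(a) If $u$ is a solution with $f\in X^s_{\rm loc}$, then*
$$(1+t)^{-d/2}H_{\beta_s}(Du)\in W^{1,2}_{\rm loc},\qquad (1+t)^{-1-d}\,t^{\gamma_s}|D^2u|^2\in L^1_{\rm loc}.$$
*If $u$ is also locally Lipschitz, then $H_\beta(Du)\in W^{1,2}_{\rm loc}$ for all $\beta\ge\beta_s$.*

*(b) There is a Lipschitz solution on $\mathbb R^n$ with $f\in X^s_{\rm loc}$ such that*
$$H_\beta(Du)\notin W^{1,2}_{\rm loc}\ \text{ for all }0<\beta<\beta_s,\qquad t^\gamma|D^2u|^2\notin L^1_{\rm loc}\ \text{ for all }\gamma<\gamma_s .$$
*If $s>0$, its datum also lies in $L^{2+\varepsilon}_{\rm loc}$ for some $\varepsilon>0$.*

Note that $\beta_1=q/2<\beta_s$ for $s<1$. Hence, already in the plane, Theorem 1(a) becomes false if $q/2$ is lowered, or if $BV$ is replaced by $X^s$ with $0<s<1$.

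The value $\beta_0=q-\frac12$ is Kim's, and I claim no novelty for $s=0$. For $q>2$ and $f\in W^{(q-2)/q,p}$, Theorem 2 lowers the power $\frac q2+p$ of [3, 11] to the optimal power $\frac q2+\frac12$, with the same growth for large $t$.

**Theorem 3.** *Let $1<q<\infty$ and $f=0$.*

*(a) Every solution satisfies $H_\beta(Du)\in W^{1,2}_{\rm loc}$ for all $\beta>\frac12+\frac{(q-1)(n-2)}{2(n-1)}$. In particular, $\sigma\in W^{1,2}_{\rm loc}$ if $q>2-\frac1n$.*

*(b) There is a smooth solution with $H_\beta(Du)\notin W^{1,2}_{\rm loc}$ for all $0<\beta\le\frac12$.*

*(c) There is a $C^1$ solution with $H_\beta(Du)\notin BV_{\rm loc}$ for all $0<\beta<\frac12$.*

So in the plane the exact condition is $\beta>\frac12$, and all homogeneous solutions have $\sigma\in W^{1,2}_{\rm loc}$ if and only if $q>\frac32$. For $q<\frac32$ the flux can fail to be $BV$, even with $f=0$.

I do not claim that $\theta(s)$ is optimal, or that Theorem 3(a) is optimal for $n\ge3$.

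**Method.** The loss in (2) comes from the cut-off term in the Caccioppoli inequality, which carries the unbounded eigenvalue $t^{q-2}$ of the linearized operator. We use an identity in which this eigenvalue cancels from the cut-off term. Identities of this type are used for the $q$-Laplacian and related uniformly elliptic operators in [6, 9, 12], and Theorem 3(a) is the analogue of Sarsa's result [12]. Fractional data are handled by matching the Haar coefficients of $f$ with the level sets of $|\sigma|$. A related decomposition by amplitude is used in the plane in [11].

We use Schauder theory [8] and two further known facts.

* **(R1)** Let $\mathcal A$ be the gradient of a smooth function whose Hessian is comparable to $(1+|\xi|^2)^{(q-2)/2}I$. If $h$ is smooth, then $W^{1,q}$ solutions of $-\operatorname{div}\mathcal A(Dv)=h$ are smooth ([13] and Schauder theory).
* **(R2)** Solutions of (1) with $f=0$ are locally Lipschitz, for every $q>1$ (see [4]). This is used only in Theorem 3(a).

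Throughout, $\chi$ is a fixed smooth nondecreasing function with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$.

## 2. Two lemmas

Let $v$ be smooth, and write $r=|Dv|$ and $\nu=Dv/r$. At a point where $r>0$, choose an orthonormal basis with last vector $\nu$, and write
$$\frac{D^2v}{r}=\begin{pmatrix}S&b\\ b^T&z\end{pmatrix}.$$
Here $S$ is a symmetric matrix of size $n-1$, $b\in\nu^\perp$ and $z\in\mathbb R$. For a function $g=g(r)$,
$$D(g\nu)=\begin{pmatrix}gS&gb\\ rg'b^T&rg'z\end{pmatrix},\qquad |D\nu|^2=|S|^2+|b|^2,\qquad |Dr|^2=r^2(|b|^2+z^2).\tag{3}$$

**Lemma 4.** *Let $\xi\mapsto a(|\xi|)\xi/|\xi|$ be smooth, and let $v$ be a smooth solution of $-\operatorname{div}(a(r)\nu)=h$. Let $g$ be smooth and vanish near $r=0$. Put*
$$Q=ag|S|^2+r(ag)'|b|^2+r^2a'g'z^2 .$$
*Then for every test function $\eta$,*
$$\int\eta^2Q=-\int\eta^2h\operatorname{div}(g\nu)+\int ag\,\big((\operatorname{tr}S)\nu-b\big)\cdot D(\eta^2).\tag{4}$$

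*Proof.* For smooth vector fields $X,Y$,
$$\operatorname{div}\big(Y\operatorname{div}X-(DX)Y\big)=\operatorname{div}X\operatorname{div}Y-\operatorname{tr}(DX\,DY).$$
Take $X=a\nu$ and $Y=g\nu$. By (3), $\operatorname{tr}(DX\,DY)=Q$ and
$$Y\operatorname{div}X-(DX)Y=g(a\operatorname{tr}S+ra'z)\nu-g(ab+ra'z\,\nu)=ag\big((\operatorname{tr}S)\nu-b\big).$$
Multiply by $\eta^2$ and integrate. ∎

The last integral in (4) does not contain $a'$. This is the cancellation mentioned above.

The second lemma uses Haar thresholding, as in [7]. We write $[h]_{s,m}$ for the Gagliardo seminorm of $W^{s,m}$.

**Lemma 5.** *Let $K=(0,1)^n$, $1<m<2$, $s=\frac2m-1$ and $h\in L^\infty(K)\cap W^{s,m}(K)$. There are bounded functions $h_j\in BV(K)$, $j\in\mathbb Z$, such that*
$$\sum_j\Big(2^{j(m-2)}\|h-h_j\|_2^2+2^{j(m-1)}|Dh_j|(K)\Big)\le C(n,m)\,[h]_{s,m}^m .$$

*Proof.* Write the Haar expansion $h=\bar h+\sum_ic_i\mathsf h_i$. Each $\mathsf h_i$ has mean zero, takes the values $\pm1$ on a dyadic cube $K_i$ of side $\ell_i$, and vanishes elsewhere. Each cube occurs $2^n-1$ times. By Jensen's inequality,
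$$|c_i|^m\le\ell_i^{-2n}\iint_{K_i\times K_i}|h(x)-h(y)|^m\,dx\,dy .$$
The sum of $\ell_i^{-n-sm}$ over the cubes containing both $x$ and $y$ is at most $C|x-y|^{-n-sm}$. Since $sm=2-m$, it follows that
$$\sum_i\ell_i^{n+m-2}|c_i|^m\le C[h]^m_{s,m}.$$
Let $h_j=\bar h+\sum_{\ell_i|c_i|>2^j}c_i\mathsf h_i$, which is a finite sum. Then
$$\|h-h_j\|_2^2=\sum_{\ell_i|c_i|\le2^j}c_i^2\ell_i^n,\qquad |Dh_j|(K)\le C\sum_{\ell_i|c_i|>2^j}|c_i|\ell_i^{n-1}.$$
Sum the geometric series in $j$. Each $i$ with $c_i\ne0$ contributes at most
$$Cc_i^2\ell_i^n(\ell_i|c_i|)^{m-2}+C|c_i|\ell_i^{n-1}(\ell_i|c_i|)^{m-1}=2C\ell_i^{n+m-2}|c_i|^m.\qquad∎$$

## 3. The weighted estimate

We say that $u$ is *twice differentiable on the active set* if $\Psi(Du)\in W^{1,2}_{\rm loc}$ for every $\Psi\in C^1_c(\{|\xi|>1\};\mathbb R^n)$. We then define $D^2u=D[\Psi(Du)]$ on the part of the active set where $\Psi(Du)=Du$.

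By locality of weak derivatives, this defines $D^2u$ consistently a.e. on $\{t>0\}$, and the chain rule $D[\Psi(Du)]=D\Psi(Du)D^2u$ holds. We define $Dt$ and $D\nu$ by the chain rule, so that
$$|D^2u|^2=|Dt|^2+(1+t)^2|D\nu|^2.\tag{5}$$
All expressions involving these quantities are set equal to zero where $t=0$.

**Proposition 6.** *Let $u$ be a solution, and assume one of the following.*

* *(i) $m=1$, $d=2$ and $f\in BV_{\rm loc}$.*
* *(ii) $1<m\le2$, $d=1$ and $f\in X^s_{\rm loc}$ with $s=\frac2m-1$.*
* *(iii) $m=p>2$, $d=1$ and $f\in L^{p_0}_{\rm loc}$, with $p_0$ as in Theorem 1.*
* *(iv) $\frac{n-2}{n-1}<m\le1$, $d=1$ and $f=0$.*

*Then $u$ is twice differentiable on the active set, and*
$$t^{m(q-1)}\Big(1+|D\nu|^2+\frac{|Dt|^2}{t(1+t)^d}\Big)\in L^1_{\rm loc}.\tag{6}$$

*Proof.* The hypotheses are preserved by translations and by the scaling $u\mapsto u(\ell\,\cdot)/\ell$. So we may assume that $K=(0,1)^n\Subset\Omega$, and prove the claims on an open set $K'\Subset K$. Constants $c,C>0$ may depend on everything except the small parameter $\varepsilon$.

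**Step 1. Approximation.** Let $a_0(r)=(r-1)_+^{q-1}$. This function is locally absolutely continuous, and $ra_0'\ge(q-1)a_0$. Choose a smooth probability density $\omega_\varepsilon$ supported in $(1,1+\varepsilon)$, and put
$$a_\varepsilon(r)=\int a_0(\lambda r)\,\omega_\varepsilon(\lambda)\,d\lambda+\varepsilon r(1+r^2)^{\frac{q-2}2},\qquad \Theta_\varepsilon=\frac{ra_\varepsilon'}{a_\varepsilon}.$$
Checking the two summands separately gives
$$a_0\le a_\varepsilon\le C(1+r)^{q-1},\qquad \Theta_\varepsilon\ge\min\{1,q-1\},\qquad \Theta_\varepsilon\le C\ \text{ for }r\ge2.\tag{7}$$
Also $a_\varepsilon\to a_0$ pointwise, and in $C^1_{\rm loc}(1,\infty)$. For each $\varepsilon$, the field $\mathcal A_\varepsilon(\xi)=a_\varepsilon(|\xi|)\xi/|\xi|$ satisfies the hypothesis of (R1).

Let $\sigma^\varepsilon$ and $f_\varepsilon=-\operatorname{div}\sigma^\varepsilon$ be the standard mollifications of $\sigma$ and $f$. Then $f_\varepsilon$ is smooth on $\overline K$. It is bounded, uniformly in $\varepsilon$, in the space over $K$ that appears in the hypothesis. Let $u_\varepsilon$ minimize
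$$\int_K\Big(\int_0^{|Dv|}a_\varepsilon(r)\,dr-\sigma^\varepsilon\cdot Dv\Big)dx\qquad\text{over }v\in u+W^{1,q}_0(K).$$
Then $-\operatorname{div}\mathcal A_\varepsilon(Du_\varepsilon)=f_\varepsilon$, and $u_\varepsilon$ is smooth in $K$. Comparison with $u$ gives $\|Du_\varepsilon\|_{L^q(K)}\le C$. Hence
$$\int_Ka_\varepsilon(|Du_\varepsilon|)^p\le C.\tag{8}$$

Both $\sigma^\varepsilon$ and $\mathcal A_\varepsilon(Du)$ tend to $\sigma$ in $L^p(K)$. Testing with $u_\varepsilon-u$ therefore gives
$$\int_K\big(\mathcal A_\varepsilon(Du_\varepsilon)-\mathcal A_\varepsilon(Du)\big)\cdot(Du_\varepsilon-Du)=\int_K\big(\sigma^\varepsilon-\mathcal A_\varepsilon(Du)\big)\cdot(Du_\varepsilon-Du)\to0 .$$
The integrand on the left is nonnegative, so it tends to zero a.e. along a sequence, which we fix. Consider a point of convergence.

If $|Du|>1$ there, then (7) gives $D\mathcal A_\varepsilon\ge cI$ on some ball $B_\delta(Du)$. The integrand is then at least $c\min\{\delta,|Du_\varepsilon-Du|\}^2$.

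If $|Du|\le1$ and $|Du_\varepsilon|\ge1+\delta$, the integrand is at least
$$\big(a_\varepsilon(|Du_\varepsilon|)-a_\varepsilon(|Du|)\big)\big(|Du_\varepsilon|-|Du|\big)\ge(\delta^{q-1}-a_\varepsilon(1))\,\delta,$$
and $a_\varepsilon(1)\to0$. Consequently,
$$Du_\varepsilon\to Du\ \text{ a.e. on }\{t>0\},\qquad(|Du_\varepsilon|-1)_+\to0\ \text{ a.e. on }\{t=0\}.\tag{9}$$

**Step 2. Coercivity.** In Steps 2–4 we drop the index from $a_\varepsilon$ and $\Theta_\varepsilon$, and $r,\nu,S,b,z$ refer to $u_\varepsilon$. We apply Lemma 4 with
$$g=\chi(r)\frac r{1+r}\ \text{ in case (i)},\qquad g=\chi(r)\,a^{m-1}\ \text{ in cases (ii)–(iv)}.$$
In all cases $0\le g\le a^{m-1}$. We claim that
$$Q\ge c\,ag\,(|S|^2+|b|^2),\tag{10}$$
$$Q\ge c\,e_\varepsilon\ \text{ on }\{r\ge1\},\qquad\text{where } e_\varepsilon:=a^m\big(|D\nu|^2+\Theta\,r^{-1-d}|Dr|^2\big).\tag{11}$$

In case (i) we have $g'\ge0$, so $Q\ge ag(|S|^2+\Theta|b|^2)$. For $r\ge1$,
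$$Q\ge a\Big(\tfrac12|S|^2+\tfrac12\Theta|b|^2+\tfrac{\Theta}{4r}z^2\Big).$$
Both claims follow from (3) and (7).

In the other cases $rg'\ge(m-1)\Theta g$, so
$$Q\ge ag\big(|S|^2+m\Theta|b|^2+(m-1)\Theta^2z^2\big).$$
This gives both claims when $m>1$. In case (iv) the equation reads $\operatorname{tr}S+\Theta z=0$, so $\Theta^2z^2\le(n-1)|S|^2$. Since $(1-m)(n-1)<1$,
$$|S|^2+(m-1)\Theta^2z^2\ge\big(1-(1-m)(n-1)\big)|S|^2\ge c\,(|S|^2+\Theta^2z^2),$$
and the claims follow again.

Take $\eta=\zeta^N$, where $\zeta\in C_c^\infty(K;[0,1])$ equals $1$ on $K'$ and $N$ is a large integer. Put
$$E=\int\eta^2Q,\qquad J=\int\zeta^{2N-2}a^m,\qquad I=\int\eta^2f_\varepsilon\operatorname{div}(g\nu).$$
By (4), (10) and Young's inequality,
$$E\le2|I|+CJ.\tag{12}$$
We shall prove that
$$E+J\le C.\tag{13}$$

In cases (i) and (iv) we have $m\le1$, so $J\le C$ by (8). In case (iv), $I=0$. In case (i), integration by parts gives $|I|\le\int|D(\eta^2f_\varepsilon)|\le C$. This proves (13) in these two cases.

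**Step 3. The source term in cases (ii) and (iii).** Here $m>1$, and by (7),
$$(m-1)\Theta g\le rg'\le C\Theta a^{m-1}.$$
All three terms of $Q$ are nonnegative, and therefore
$$\big(g|S|+rg'|z|+\Theta g|z|\big)^2\le Ca^{m-2}Q.\tag{14}$$
In particular $|\operatorname{div}(g\nu)|^2\le Ca^{m-2}Q$. If $m\ge2$, then (12) and Young's inequality give
$$E\le CJ+C\int\eta^2f_\varepsilon^2\,a^{m-2}.\tag{15}$$

Now let $1<m<2$. Choose $\phi\in C_c^\infty((\frac12,2);[0,1])$ with $\sum_{j\in\mathbb Z}\phi(2^{-j}\lambda)=1$ for $\lambda>0$. Put
$$Y_j=\eta^2\phi(2^{-j}a)\,g\nu,\qquad M_j=\int_{\{2^{j-1}<a<2^{j+1}\}}\big(\eta^2Q+a^m|D\eta|^2\big).$$
The fields $Y_j$ are smooth and compactly supported, and only finitely many are nonzero. Their sum is $\eta^2g\nu$. Moreover $\sum_jM_j\le C(E+J)$. Since $\nu\cdot D[a(r)]=a\Theta z$, (14) gives
$$\|Y_j\|_\infty\le C2^{j(m-1)},\qquad\|\operatorname{div}Y_j\|_2^2\le C2^{j(m-2)}M_j .$$
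Apply Lemma 5 to $h=f_\varepsilon$, and then the Cauchy–Schwarz inequality in $j$:
$$\Big|\int f_\varepsilon\operatorname{div}(\eta^2g\nu)\Big|\le\sum_j\Big(\|f_\varepsilon-h_j\|_2\|\operatorname{div}Y_j\|_2+|Dh_j|(K)\,\|Y_j\|_\infty\Big)\le C(E+J)^{1/2}+C .$$
The integral on the left differs from $I$ by at most
$$\int|f_\varepsilon|\,a^{m-1}|D(\eta^2)|\le C\int_K|f_\varepsilon|^m+CJ .$$
Combining this with (12), and using (15) when $m=2$, we obtain
$$E\le C(1+J)\qquad\text{in case (ii)}.\tag{16}$$

**Step 4. Absorption in cases (ii) and (iii).** Fix a Sobolev exponent $\mu\in(2,\infty)$, with $\mu=\frac{2n}{n-2}$ if $n\ge3$. In case (iii) we require
$$\frac2{p_0}+\frac{2-4/p}{\mu}=1.$$
This holds automatically if $n\ge3$. If $n=2$ we may assume $2<p_0<p$, and the relation defines $\mu$.

Let $V=(a^{m/2}-C_0)_+$, where $C_0\ge\sup_\varepsilon a_\varepsilon(2)^{m/2}$. On $\{V>0\}$ we have $r>2$, and hence $\Theta\le C$. Thus $|DV|^2\le CQ$ by (11). Sobolev's inequality gives
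$$G:=\|\eta V\|_\mu^2\le C(E+J).$$
By (8), $\|V\|_{L^1(K)}\le C$. Choose $N>2$ so large that $\frac{2N-2}{N-2}\le\mu$. Hölder's inequality gives
$$J\le C+C\int(\eta V)^{2-2/N}V^{2/N}\le C+CG^{1-1/N}.$$
In case (ii), (16) now yields $G\le C+CG^{1-1/N}$.

In case (iii) we also have
$$\int\eta^2f_\varepsilon^2a^{p-2}\le C\int_Kf_\varepsilon^2\big(1+(\eta V)^{2-4/p}\big)\le C+CG^{1-2/p},$$
so (15) yields $G\le C+CG^{1-1/N}+CG^{1-2/p}$.

Since $G$ is finite, we get $G\le C$ in both cases, and (13) follows.

**Step 5. The limit.** By (11) and (13),
$$\int_{K'\cap\{|Du_\varepsilon|\ge1\}}\big(a_\varepsilon(|Du_\varepsilon|)^m+e_\varepsilon\big)\le C .$$
By (7), (9) and Fatou's lemma, $t^{m(q-1)}\in L^1(K')$.

Let $\Psi\in C_c^1(\{|\xi|>1\};\mathbb R^n)$. By (7), $|D[\Psi(Du_\varepsilon)]|^2\le C_\Psi e_\varepsilon\mathbf 1_{\{|Du_\varepsilon|\ge1\}}$. Together with (9), this shows that $\Psi(Du_\varepsilon)\rightharpoonup\Psi(Du)$ in $W^{1,2}(K')$. So $u$ is twice differentiable on the active set.

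By Egorov's theorem, $K'\cap\{t>0\}$ is, up to a null set, an increasing union of measurable sets $Z$ on which $t$ and $1/t$ are bounded and $Du_\varepsilon\to Du$ uniformly. Taking $\Psi$ equal to the identity on a suitable annulus, we get $D^2u_\varepsilon\rightharpoonup D^2u$ in $L^2(Z)$.

On $Z$, the quantity $e_\varepsilon$ is a nonnegative quadratic form in $D^2u_\varepsilon$ whose coefficients converge uniformly, and $\Theta_\varepsilon\to(q-1)(1+t)/t$. Weak lower semicontinuity gives
$$\int_Zt^{m(q-1)}\Big(|D\nu|^2+(q-1)\frac{|Dt|^2}{t(1+t)^d}\Big)\le C,$$
with $C$ independent of $Z$. This proves (6). ∎

**Corollary 7.** *In the setting of Proposition 6, let $\psi\in C^1(0,\infty)$ satisfy*
$$|\psi(\tau)|+\tau|\psi'(\tau)|\le\Lambda\,\tau^{\frac{m(q-1)+1}2}(1+\tau)^{-d/2}\qquad(\tau>0).\tag{17}$$
*Extend $\psi(t)\nu$ by zero to $\{t=0\}$. Then $\|\psi(t)\nu\|_{W^{1,2}(\Omega')}\le C\Lambda$ for every $\Omega'\Subset\Omega$, with $C$ independent of $\psi$.*

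*Proof.* The functions $\psi_k(\tau)=\chi(k\tau)(1-\chi(\tau/k))\psi(\tau)$ have compact support in $(0,\infty)$. They satisfy (17) with $C\Lambda$ in place of $\Lambda$. Hence $\psi_k(t)\nu\in W^{1,2}_{\rm loc}$, and
$$|\psi_k(t)\nu|^2+|D[\psi_k(t)\nu]|^2=\psi_k(t)^2(1+|D\nu|^2)+\psi_k'(t)^2|Dt|^2 .$$
The right side is at most $C\Lambda^2$ times the function in (6). Let $k\to\infty$. ∎

## 4. Proofs of the regularity statements

**Proof of Theorem 2(a).** Use case (i) or (ii) of Proposition 6 with $m=\frac2{1+s}$. Then $m(q-1)=\gamma_s=2\beta_s-1$. The Hessian bound follows from (5) and (6). The Sobolev regularity follows from Corollary 7 with $\psi=\tau^{\beta_s}(1+\tau)^{-d/2}$. If $t\le M$ on $\Omega'$ and $\beta\ge\beta_s$, take instead $\psi=\tau^\beta\big(1-\chi(\frac{\tau}{2M})\big)$. ∎

**Proof of Theorem 3(a).** Choose $m\in(\frac{n-2}{n-1},1]$ with $m(q-1)+1\le2\beta$. Use case (iv), (R2) and the last choice of $\psi$ above. The value $\beta=q-1$ is admissible exactly when $q>2-\frac1n$. ∎

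**Proof of Theorem 1.** Write
$$H:=H_{q/2}(Du)=\chi(t)\,t^{q/2}\nu+(1-\chi(t))\,t^{q/2}\nu .$$
Since $p(q-1)=q$, the first term lies in $W^{1,2}_{\rm loc}$ by Corollary 7 in case (iii). If $f\in BV_{\rm loc}$, the second term lies in $W^{1,2}_{\rm loc}$ by Corollary 7 in case (i). This proves the claim on $H$ in (a).

For (b), let $0<\delta<1$ and $\psi_\delta(\tau)=\chi(\tau/\delta)(1-\chi(\tau))\tau^{q/2}$. This function satisfies (17) in case (ii), with $\Lambda=C\delta^{q/2-\beta_s}$. The second term of $H$ differs from $\psi_\delta(t)\nu$ by at most $\delta^{q/2}$. So for $\Omega'\Subset\Omega$ and small $h\in\mathbb R^n$,
$$\|H(\cdot+h)-H\|_{L^2(\Omega')}\le C\big(|h|+|h|\,\delta^{q/2-\beta_s}+\delta^{q/2}\big).$$
The choice $\delta=|h|^{1/\beta_s}$ gives the bound $C|h|^{q/(2\beta_s)}=C|h|^{\theta(s)}$.

Finally, $\sigma=|H|^{2/p-1}H$ with $2/p<1$. Hence $|\sigma(x+h)-\sigma(x)|^p\le C|H(x+h)-H(x)|^2$, which gives both claims on $\sigma$. ∎

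## 5. Proof of Theorem 2(b)

It suffices to treat $n=2$ and then add dummy variables.

We need solutions for which $t\approx k^{-2}$ and $t$ oscillates with frequency $k$ across the flow lines. The same scaling occurs in Kim's oscillating cones [11, §2.1]. Cutting off such an oscillation directly costs about $k^{s-2(q-1)}$ in the $X^s$ norm of the datum, which is too much when $q$ is close to $1$. We instead cut it off far away, where the flux is much smaller, and let converging flow lines carry it to the unit scale. Closer to the origin it decays by itself.

Below, $k$ is a large integer, and constants do not depend on $k$. We put
$$\lambda=\frac1{q-1},\qquad A=k^{-2(q-1)},\qquad L=\sqrt{\log k}.$$
Note that $e^{CL}=k^{o(1)}$.

**Step 1. Profiles.** For $w>0$ let $G(w)=\int_0^\infty e^{-z-w/z}z^{q-2}\,dz$. Integrating the $z$-derivative of the integrand gives $wG''+(2-q)G'=G$. Hence the positive function $P_*(\tau)=G(e^{-\lambda\tau}/\lambda)$ satisfies
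$$P_*''+P_*'=\lambda e^{-\lambda\tau}P_*,\qquad|P_*^{(j)}(\tau)|\le C_j\exp(-ce^{-\lambda\tau/2})\quad(j\ge0).\tag{18}$$
For the bounds, put $w=e^{-\lambda\tau}/\lambda$ and use $|\partial_\tau^je^{-w/z}|\le C_je^{-w/(2z)}$ together with $\frac z2+\frac w{2z}\ge\sqrt w$.

Choose cut-off functions $\zeta_1,\zeta:\mathbb R\to[0,1]$ such that:

* $\zeta_1=1$ on $[-L,\log k]$, and $\zeta_1=0$ outside $[-L-1,\log k+1]$;
* $\zeta=1$ on $[-L-1,\log k+1]$, and $\zeta=0$ outside $[-L-2,\log k+2]$;
* $\zeta_1$, $\zeta$ and $\zeta^\lambda$ are bounded in every $C^j(\mathbb R)$, uniformly in $k$.

The usual steps built from $e^{-1/x}$ have these properties. Define
$$P=\zeta_1P_*,\qquad W(\tau)=\lambda\int_{-\infty}^\tau e^{\tau'-\tau}e^{-\lambda\tau'}P(\tau')\,d\tau',\qquad r(\tau)=1+k^{-2}e^{-\lambda\tau}\zeta^\lambda .$$
By (18), $P$ and $W$ are nonnegative and uniformly bounded in every $C^j(\mathbb R)$. Also $\|r-1\|_{C^j}\le k^{-2+o(1)}$, and
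$$W'+W=\lambda e^{-\lambda\tau}P=-k^2r'P.\tag{19}$$

The function $R=W-P'$ vanishes for $\tau\le-L-1$ and solves $R'+R=\lambda e^{-\lambda\tau}P-P''-P'$. On $(-\infty,\log k]$ the right side is supported in $[-L-1,-L]$. There it is $O(\exp(-ce^{\lambda L/2}))=O(k^{-2})$, by (18). Hence
$$\|P'-W/r\|_{C^1((-\infty,\log k])}\le k^{-2+o(1)}.\tag{20}$$

**Step 2. Coordinates.** Let $\mathbf n=(\cos\varphi,\sin\varphi)$, $\mathbf n^\perp=(-\sin\varphi,\cos\varphi)$ and $y=k\varphi$. For a small $\delta>0$ put
$$x(\tau,\varphi)=X\mathbf n+Y\mathbf n^\perp,\qquad X=e^\tau(1+\delta P\cos y),\qquad Y=\delta e^\tau\frac W{kr}\sin y .$$
In complex notation, $x=\exp(\tilde\tau+i\tilde y/k)$, where
$$(\tilde\tau,\tilde y)=\Phi(\tau,y):=(\tau+\operatorname{Re}\Xi,\ y+k\operatorname{Im}\Xi),\qquad\Xi=\log\Big(1+\delta P\cos y+i\delta\frac W{kr}\sin y\Big).$$
The map $\Phi-\mathrm{id}$ is $2\pi$-periodic in $y$. Since
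$$k\operatorname{Im}\Xi=k\arctan\frac{\delta W\sin y}{kr(1+\delta P\cos y)},$$
we have $\|\Phi-\mathrm{id}\|_{C^2(\mathbb R^2)}\le C\delta$ uniformly in $k$.

Fix $\delta$ small. Then $\Phi$ is a diffeomorphism of $\mathbb R^2$ that commutes with $y\mapsto y+2\pi k$. So $(\tau,\varphi)\mapsto x$ is a diffeomorphism of $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ onto $\mathbb R^2\setminus\{0\}$, with $|x|\asymp e^\tau$. Its Jacobian is $e^{2\tau}\mathcal J(\tau,y)$, where $\|\mathcal J-1\|_{C^1}\le\frac12$. For any function $\phi(\tau,y)$, regarded as a function of $x$,
$$|D_x\phi|\le Cke^{-\tau}|D_{\tau,y}\phi|.\tag{21}$$
We also record that
$$\mathbf n\cdot dx=dX-Y\,d\varphi,\qquad\mathbf n^\perp\cdot dx=X\,d\varphi+dY.\tag{22}$$

**Step 3. The solution and its datum.** Define a function of $x$ by
$$v=\int_{-\infty}^\tau r(\tau')e^{\tau'}d\tau'+\delta e^\tau(rP+k^{-2}W)\cos y .$$
Using (19), one finds $v_\tau=rX_\tau$ and $v_\varphi=r(X_\varphi-Y)$. By (22), this says that
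$$Dv=r(\tau)\,\mathbf n .$$
Moreover $v=|x|$ near the origin, $v\asymp|x|$ everywhere, and $|Dv|\le2$.

The flux of $v$ is $\sigma=\rho(\tau)\mathbf n$, where $\rho=(r-1)^{q-1}=Ae^{-\tau}\zeta$. It is smooth and supported in $\{|x|\le Ck\}$. By (22),
$$(\operatorname{div}\sigma)\,dx_1\wedge dx_2=d(\rho\,\mathbf n^\perp\cdot dx)=\big((\rho X)_\tau+\rho'Y_\varphi\big)\,d\tau\wedge d\varphi .$$
Since $\zeta P=P$, the datum $F_k=-\operatorname{div}\sigma$ is
$$F_k=-\frac{Ae^{-2\tau}}{\mathcal J}\Big[\zeta'+\delta\Big(P'+(\zeta'-\zeta)\frac Wr\Big)\cos y\Big].$$
We estimate it on the three parts of its support.

* For $-L-2\le\tau\le-L-1$ we have $P=W=0$, so $F_k=-A|x|^{-2}\zeta'(\log|x|)$. Here $|x|^{-1}\le k^{o(1)}$.
* For $-L-1\le\tau\le\log k$, the bracket has $C^1$ norm at most $k^{-2+o(1)}$ in $(\tau,y)$, by (20).
* For $\log k\le\tau\le\log k+2$, the bracket is bounded in $C^1$, and $ke^{-\tau}\le1$.

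Using (21) in the last two regions, we obtain $|F_k|+|DF_k|\le Ak^{o(1)}(1+|x|)^{-2}$. As $F_k$ is supported in $\{|x|\le Ck\}$,
$$\|F_k\|_{W^{1,m}(\mathbb R^2)}\le Ak^{o(1)}\qquad\text{for each }1\le m<\infty.\tag{23}$$

**Step 4. Lower bounds.** On the region $\mathcal R=\{0<\tau<1\}$ we have $t=k^{-2}e^{-\lambda\tau}$ and $P\ge c$. Inverting the Jacobian matrix, and using $W\ge0$ and the smallness of $\delta$, we get
$$|D_x\tau|=\frac{|x_\varphi|}{e^{2\tau}\mathcal J}\ge c|X_\varphi-Y|\ge ck|\sin k\varphi|,\qquad |D\nu|=|D_x\varphi|=\frac{|x_\tau|}{e^{2\tau}\mathcal J}\ge c|X_\tau|\ge c .$$
Therefore, for every real $\gamma$,
$$\int_{\mathcal R}t^{\gamma-1}|Dt|^2dx\ge c_\gamma k^{-2\gamma},\qquad\int_{\mathcal R}t^\gamma|D^2v|^2dx\ge c_\gamma k^{-2\gamma}.\tag{24}$$

Put $U_k=\min\{v-C_1k,0\}$, with $C_1$ so large that $v<C_1k$ on the support of $\sigma$. Then $U_k$ is 2-Lipschitz and is supported in a disc of radius $Ck$. It has the same flux and the same datum as $v$, and it satisfies (24).

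**Step 5. Superposition.** Let $m=\frac2{1+s}$, so that $A^m=k^{-2\gamma_s}$. Take $k=2^j$ with $j\ge j_0$. By (23) there are numbers $\varepsilon_j=k^{-2\gamma_s+o(1)}$ with $\|F_k\|^m_{W^{1,m}}\le\varepsilon_j$. Put $N_j=\lceil j^{-2}\varepsilon_j^{-1}\rceil$. Then
$$\sum_jN_j\varepsilon_j<\infty,\qquad\sum_jN_j2^{-2j\gamma}=\infty\quad\text{for every }\gamma<\gamma_s.\tag{25}$$

Choose disjoint squares of side $j^{-2}$ in a bounded set. In the $j$-th square place $N_j$ translates of $\ell_jU_k(\cdot/\ell_j)$ with disjoint supports, where $\ell_j=cj^{-2}N_j^{-1/2}k^{-1}\le1$. Let $u$ be the sum of all these functions. Let $f$ be the sum of their data, which are translates of $\ell_j^{-1}F_k(\cdot/\ell_j)$.

In the plane, the scaling $F\mapsto\ell^{-1}F(\cdot/\ell)$ preserves $\|F\|_2$, $[F]_{s,m}$ and $\|DF\|_1$. For $\ell\le1$ it does not increase $\|F\|_m$. For functions $f_i$ with disjoint supports we have
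$$\Big[\sum_i f_i\Big]^m_{s,m}\le2^{m-1}\sum_i[f_i]^m_{s,m},$$
because at most two of the differences $f_i(x)-f_i(x')$ are nonzero. So (25) gives $f\in X^s(\mathbb R^2)$, and $f\in W^{1,1}$ if $s=1$. The function $u$ is 2-Lipschitz. The series of the fluxes and of the data converge in $L^1$, so $u$ solves (1).

The integrals in (24) are also invariant under the scaling. By (25), for every $\gamma<\gamma_s$,
$$\int t^{\gamma-1}|Dt|^2=\int t^\gamma|D^2u|^2=\infty .$$
Taking $\gamma=2\beta-1$ shows that $|H_\beta(Du)|=t^\beta\notin W^{1,2}_{\rm loc}$ for $0<\beta<\beta_s$.

Finally, let $s>0$, so that $m<2$. Since $\ell_j\ge k^{-C}$, the $j$-th square contributes to $\int|f|^{2+\varepsilon}$ the amount
$$N_j\ell_j^{-\varepsilon}\|F_k\|_{2+\varepsilon}^{2+\varepsilon}\le A^{2-m}k^{C\varepsilon+o(1)}.$$
This is summable in $j$ if $\varepsilon$ is small. ∎

## 6. Proof of Theorem 3(b) and (c)

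Again it suffices to take $n=2$.

**Proof of (b).** Let $u=\arctan(x_2/x_1)$ on $\{x_1>0\}$. Then
$$t=(|x|^{-1}-1)_+,\qquad\sigma=t^{q-1}(-x_2,x_1)/|x|.$$
This field is tangent to circles and has radial modulus, so it is divergence free. Near the unit circle, $t^\beta$ is a smooth positive multiple of $(1-|x|)_+^\beta$. This function is not in $W^{1,2}_{\rm loc}$ when $0<\beta\le\frac12$. ∎

**Proof of (c).** For a large number $M$ let
$$h(y)=(M^2+y^2)^{-1/2}\big(\log(M^2+y^2)\big)^{-2},\qquad\mu=h^2,\qquad\omega=h'/h .$$
Then $\mu,\omega\to0$ in $C^2(\mathbb R)$ as $M\to\infty$. Since $h$ is integrable, $x_2=\int_0^yh$ maps $\mathbb R$ diffeomorphically onto a bounded interval $(-l,l)$.

On $\Omega=(-1,1)\times\mathbb R$ we look for a solution of the form
$$u=x_1+h(y)^2v(x_1,y)\ \text{ for }|x_2|<l,\qquad u=x_1\ \text{ for }|x_2|\ge l,$$
where $v$ is defined on the strip $\Sigma=[-1,1]\times\mathbb R$. Write $v_1=\partial_{x_1}v$, and put
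$$z=v_y+2\omega v,\qquad r=\sqrt{(1+\mu v_1)^2+\mu z^2},\qquad T=\frac{2v_1+\mu v_1^2+z^2}{1+r}.$$
For $|x_2|<l$ we have $Du=(1+\mu v_1,hz)$ and $|Du|-1=h^2T$. If $T>0$, then $\operatorname{div}\sigma=h^{2q-2}\mathcal N(v,\mu,\omega)$, where
$$\mathcal N(v,\mu,\omega)=\partial_{x_1}\Big(\frac{T^{q-1}(1+\mu v_1)}r\Big)+\big(\partial_y+(2q-1)\omega\big)\Big(\frac{T^{q-1}z}r\Big).$$

Regard $\mu$ and $\omega$ as independent parameters, and use Hölder spaces with globally bounded norms. The nonlinearities are analytic near $(v_1,z,\mu)=(1,0,0)$, and $C^{1,1/2}(\Sigma)$ is a Banach algebra. So $\mathcal N$ is a smooth map from a neighbourhood of $(x_1,0,0)$ in $C^{2,1/2}(\Sigma)\times C^2(\mathbb R)^2$ into $C^{0,1/2}(\Sigma)$.

We have $\mathcal N(x_1,0,0)=0$, and the derivative in $v$ at this point is
$$\mathcal L=(q-1)\partial_{x_1}^2+\partial_y^2.$$
By the maximum principle in a strip, with barrier $1-x_1^2$, and by Schauder theory, $\mathcal L$ is an isomorphism from $\{\phi\in C^{2,1/2}(\Sigma):\phi=0\text{ on }\partial\Sigma\}$ onto $C^{0,1/2}(\Sigma)$.

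The function $\phi_0=e^{x_1/\sqrt{q-1}}\cos y$ satisfies $\mathcal L\phi_0=0$. Apply the implicit function theorem to
$$\mathcal N(x_1+\delta\phi_0+\phi,\mu,\omega)=0,\qquad\phi|_{\partial\Sigma}=0.$$
For small $\delta>0$ and $\|\mu\|_{C^2}+\|\omega\|_{C^2}\le\delta^2$, it gives a solution with $\|\phi\|_{C^{2,1/2}}\le C\delta^2$. For this solution
$$T=1+\delta\,\partial_{x_1}\phi_0+O(\delta^2)$$
uniformly on $\Sigma$. Fix $\delta$ small, and then take $M$ so large that our $\mu$ and $\omega$ satisfy the required bound.

As $|x_2|\uparrow l$ we have $h\to0$, so $u\to x_1$ and $Du\to(1,0)$ uniformly. Thus $u\in C^1(\Omega)$. Its flux is continuous, is divergence free for $|x_2|<l$, and vanishes for $|x_2|\ge l$. Hence $u$ solves (1) with $f=0$.

For $|x_2|<l$ we have $\log t=2\log h+\delta\,\partial_{x_1}\phi_0+O(\delta^2)$. Between $y=\pi j$ and $y=\pi(j+1)$, the function $\log h$ changes by at most $\pi\delta^2$, while $\partial_{x_1}\phi_0$ changes by at least $c(q)>0$. Therefore, for all $x_1$ and $j$,
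$$\big|t^\beta(x_1,\pi(j+1))-t^\beta(x_1,\pi j)\big|\ge c(\beta,\delta,q)\,h(\pi j)^{2\beta},$$
where $t$ is written in the variables $(x_1,y)$.

If $0<\beta<\frac12$, the sum of the right side over $j$ diverges. The continuous function $t^\beta=|H_\beta(Du)|$ then has infinite variation on every segment $\{x_1\}\times[-l,l]$. Hence $H_\beta(Du)\notin BV_{\rm loc}(\Omega)$. ∎
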